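\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dH}{\mathrm{d_H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmin}{\tau_{\min}}
\newcommand{\tbd}{\tau_{\partial,\min}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\fmax}{f_{\max}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tan}{Tan}
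\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\diam}{diam}

\title{Minimax Estimation with Boundary by Dilation and Erosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the minimax theorem of Aamari, Aaron and Levrard on the estimation of a $d$-dimensional $\mathcal C^2$-submanifold $M\subset\R^D$ and of its boundary $\partial M$ from $n$ random points. The Hausdorff rate is $(\log n/n)^{2/(d+1)}$ when there is a boundary and $(\log n/n)^{2/d}$ when there is none, and it is optimal up to logarithmic factors. We estimate $M$ by dilating the sample and eroding the result by a slightly smaller radius. We then locate $\partial M$ where the distance to this estimate fails to be centrally symmetric. No tangent space, normal vector, Voronoi diagram or triangulation is involved. The proof covers adaptation to an empty boundary, recovery of the isotopy type of $\partial M$, and the lower bounds. The upper bounds depend neither on $D$ nor on an upper bound for the density.
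\end{abstract}

\section{Introduction}

Geometric inference studies high-dimensional data under the assumption that they lie on a smooth set of low dimension. Its most basic task is to recover that set. Given a sample $\X_n=\{X_1,\dots,X_n\}$ from a distribution supported on a $d$-dimensional submanifold $M\subset\R^D$, one asks how well $M$ can be approximated in Hausdorff distance. The answer depends on whether $M$ has a boundary.

\subsection{Support estimation}

\subsubsection*{Overview}
Two cases are classical.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item For a domain with smooth boundary ($d=D$), the rate $(\log n/n)^{2/(D+1)}$ is attained by the convex hull of the sample if $M$ is convex \cite{DW96}. Without convexity, it is attained by the $r$-convex hull \cite{RC07} and by local convex hulls \cite{AB16}.
\item For a submanifold without boundary ($d<D$), the minimax rate is $(\log n/n)^{2/d}$ \cite{GPVW12,KZ15}. It is attained by a tangential Delaunay complex \cite{AL18}, and by local convex hulls, which need no tangent estimates \cite{Divol21}.
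\end{enumerate}
Aamari, Aaron and Levrard \cite{AAL23} brought both cases into one model. They proved that a curved submanifold with boundary, and that boundary itself, can be estimated at rate $(\log n/n)^{2/(d+1)}$, and that this is optimal up to logarithms. This is the theorem we reprove.

\subsubsection*{Background}
The proof in \cite{AAL23}, the only one we know, reduces locally to case (i). It estimates tangent spaces by principal component analysis, projects the sample on them, and finds boundary points and normals from the Voronoi cells of the projections. It then builds $M$ from discs and half-discs, and $\partial M$ with the reconstruction theorem of \cite{AL18}. Much of the work goes into describing the projection of $M$ on an inexact tangent space that depends on the sample.

We stay in the ambient space and go back to the $r$-convex hull \cite{Walther97,RC07}, which is a dilation by $r$ followed by an erosion by $r$. For $d<D$ and $r$ below the reach, this hull is the sample itself. It becomes a rate-optimal estimator once the dilation radius is increased by the target accuracy. Such \emph{double offsets} are familiar in computational geometry, where they serve to smooth shapes \cite{CCLT07}.

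Our boundary test uses the fact that neighborhoods of boundary points are lopsided. This also underlies the methods of \cite{BS17,AC20,CPS22}, which work with local averages of the sample. We measure lopsidedness on the estimated support instead, so the density needs no regularity.

\subsection{Contribution}

Let $\tmin$ and $\tbd$ be lower bounds on the reaches of $M$ and $\partial M$, let $\tau=\tmin\wedge\tbd$, and let $\fmin$ be a lower bound on the density. We construct estimators such that, for $n$ large enough and up to factors depending only on $d$,
\begin{align*}
\E\,\dH(\partial M,\widehat{\partial M})\ \vee\ \E\,\dH(M,\hat M)
&\lesssim \tau\Bigl(\frac{\log n}{\fmin\tau^d n}\Bigr)^{\frac2{d+1}}
&&\text{if }\partial M\neq\emptyset,\\
\E\,\dH(M,\hat M)
&\lesssim \tmin\Bigl(\frac{\log n}{\fmin\tmin^d n}\Bigr)^{\frac2{d}}
&&\text{if }\partial M=\emptyset.
\end{align*}
The estimator $\hat M$ is not told which case holds, and $\widehat{\partial M}$ is ambient isotopic to $\partial M$ with high probability. Together with the lower bounds, this recovers the four minimax statements of \cite{AAL23} (Theorems 3.12, 3.13, 3.15 and 3.16 of the arXiv version), with different estimators. The powers of $\fmax/\fmin$ in their upper bounds disappear.

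The proof rests on two observations. First, a ball that touches $M$ is tangent either to $M$ or to $\partial M$, and one inequality handles both cases. Second, any estimate of $M$ with error $\eps$ determines $\partial M$ with error $O(\eps)$. From the literature we use two basic facts on the reach (Proposition~\ref{prop:federer}) and textbook results such as Brouwer's fixed point theorem and invariance of domain. No result of \cite{AAL23} is used.

\subsection{Outline}
Section~\ref{sec:framework} sets up the model. Section~\ref{sec:results} defines the estimators and states the results, which Section~\ref{sec:conclusion} discusses. The upper bounds are proved in Section~\ref{sec:proofs}, using three geometric lemmas from Appendix~\ref{sec:geometry}. The lower bounds are proved in Appendix~\ref{sec:lower}.

\section{Framework}\label{sec:framework}

We write $\B(x,r)$ for the closed Euclidean ball, $\dd(z,A)$ for the distance from $z$ to a set $A$, and $A^r=\{z\mid \dd(z,A)\le r\}$. By convention $\dd(z,\emptyset)=\infty$ and $\emptyset^r=\emptyset$. The Hausdorff distance $\dH(A,A')$ between nonempty compact sets is the least $r$ such that $A\subset (A')^r$ and $A'\subset A^r$. The $d$-dimensional Hausdorff measure is $\Haus^d$, and $\omega_d$ is the volume of the unit ball of $\R^d$.

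\subsection{Geometric setting}

A \emph{submanifold} $S\subset\R^D$ is always compact and $\mathcal C^2$, and may have a boundary $\partial S$. If nonempty, $\partial S$ is a submanifold without boundary, of dimension $\dim S-1$. Submanifolds of dimension $0$ are finite sets, with tangent spaces $\{0\}$.

At $x\notin\partial S$, the tangent cone $\Tan(x,S)$ is the tangent space $T_xS$. At $x\in\partial S$, it is $\{v\in T_xS\mid\inner v{\eta_x}\le0\}$, where $\eta_x\in T_xS$ is the outward unit vector orthogonal to $T_x\partial S$. The normal cone is
\[
\Nor(x,S)=\{\nu\mid\inner\nu v\le0\text{ for all }v\in\Tan(x,S)\}.
\]
If $p$ is a nearest point to $z$ in $S$, then $z-p\in\Nor(p,S)$. In particular,
\begin{equation}\label{eq:strata}
z-p\perp T_pS\quad\text{if }p\notin\partial S,
\qquad\qquad
z-p\perp T_p\partial S\quad\text{if }p\in\partial S.
\end{equation}

\subsection{Geometric assumptions and statistical model}

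The \emph{reach} $\tau_S$ is the largest $\sigma\in[0,\infty]$ such that every $z$ with $\dd(z,S)<\sigma$ has a unique nearest point $\pi_S(z)$ in $S$. It is infinite for convex sets and for $\emptyset$.

\begin{proposition}[{Federer \cite[Theorems 4.18 and 4.8]{Federer59}}]\label{prop:federer}
Let $S$ be a submanifold and $0<\sigma<\infty$.
\begin{enumerate}[label=(\roman*)]
\item $\tau_S\ge\sigma$ if and only if $\dd(y-x,\Tan(x,S))\le\norm{y-x}^2/(2\sigma)$ for all $x,y\in S$.
\item In that case $\pi_S$ is continuous on $\{\dd(\cdot,S)<\sigma\}$, and $\dd(\cdot,S)$ is $\mathcal C^1$ on $\{0<\dd(\cdot,S)<\sigma\}$, with gradient $(z-\pi_S(z))/\dd(z,S)$ at $z$.
\end{enumerate}
\end{proposition}

Suppose that $\tau_S\ge\sigma$, $x\in S$ and $\nu\in\Nor(x,S)$. By (i),
\begin{equation}\label{eq:normal}
\inner\nu{y-x}\le\frac{\norm\nu\,\norm{y-x}^2}{2\sigma}\qquad\text{for all }y\in S.
\end{equation}
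Hence $\norm{y-x-\nu}^2\ge\norm\nu^2+(1-\norm\nu/\sigma)\norm{y-x}^2$, so that
\begin{equation}\label{eq:ray}
\dd(x+\nu,S)=\norm\nu\ \text{ if }\norm\nu\le\sigma,
\qquad
\pi_S(x+\nu)=x\ \text{ if }\norm\nu<\sigma.
\end{equation}
For any $v$ with $\norm v<\sigma$, the triangle inequality also gives
\begin{equation}\label{eq:twice}
\norm{\pi_S(x+v)-x}\le2\norm v.
\end{equation}
For $0<\sigma<\infty$, we call $S$ \emph{$\sigma$-regular} if $\tau_S\wedge\tau_{\partial S}\ge\sigma$. Then $\partial S$ is $\sigma$-regular too.

\begin{definition}[Statistical Model \cite{AAL23}]
Let $1\le d\le D$, $\tmin,\tbd\in(0,\infty]$ and $0<\fmin\le\fmax<\infty$. The model $\cP^{d,D}_{\tmin,\tbd}(\fmin,\fmax)$ consists of the distributions $P$ on $\R^D$ such that:
\begin{itemize}
\item the support $M$ of $P$ is a connected $d$-dimensional submanifold, with $\tau_M\ge\tmin$ and $\tau_{\partial M}\ge\tbd$;
\item $P$ has a density with values in $[\fmin,\fmax]$ with respect to $\Haus^d$ restricted to $M$.
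\end{itemize}
\end{definition}

From now on, $X_1,\dots,X_n$ are independent with a common law $P$ in this model. We set $\tau:=\tmin\wedge\tbd$, which is finite unless the model is empty.

\section{Main results}\label{sec:results}

\subsection{Detecting the boundary}

\subsubsection{Intuition}
Take a ball of macroscopic radius that touches $M$ at a point $p$, and increase its radius by $\eps$. It now contains the points of $M$ within a distance of order $\sqrt\eps$ from $p$ if $p\notin\partial M$. If $p\in\partial M$, it contains a slab along $\partial M$, of width about $\sqrt\eps$ and depth about $\eps$. These regions have volumes of order $\eps^{d/2}$ and $\eps^{(d+1)/2}$, which accounts for the two rates, as in \cite{DW96,AAL23}. Once all such regions contain sample points, a large empty ball cannot cut into $M$ by more than $\eps$.

Next, look at $M$ at a scale $t$ comparable to $\eps$, where curvature is negligible. Around a point $x$ far from $\partial M$ it resembles a plane, so $\dd(x+u,M)\approx\dd(x-u,M)$ for $\norm u\le t$. Around $x\in\partial M$ it resembles a half-plane, and for $u=t\eta_x$ these two distances are about $t$ and $0$.

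\subsubsection{Detection method}

\begin{definition}[Double Offset]
For a nonempty finite set $\cX\subset\R^D$ and $\sigma,\eps>0$, let
\[
A_{\sigma,\eps}(\cX):=\bigl\{z\in\R^D\mid\B(z,\sigma/2)\subset\cX^{\sigma/2+\eps}\bigr\}.
\]
\end{definition}

\begin{definition}[Rim]
For a nonempty compact set $A\subset\R^D$ and $\eps>0$, let
\[
\partial_\eps A:=\Bigl\{z\in A\Bigm|\max_{\norm u\le8\eps}\bigl[\dd(z+u,A)-\dd(z-u,A)\bigr]\ge4\eps\Bigr\}.
\]
\end{definition}

Both sets are compact, and $A_{\sigma,\eps}(\cX)$ contains $\cX$. With $C_d:=4\cdot28800^d/\omega_d$, a constant we have not tried to optimize, put
\[
\eps_\partial:=\tau\Bigl(\frac{C_d\log n}{\fmin\tau^dn}\Bigr)^{\frac2{d+1}},
\qquad
\hat A:=A_{\tau,\eps_\partial}(\X_n),
\qquad
\hat R:=\partial_{\eps_\partial}\hat A.
\]
In all the upper bounds we assume that
\begin{equation}\label{eq:nlarge}
n\ge3\qquad\text{and}\qquad\eps_\partial\le\tau/700.
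\end{equation}
This holds for all $n$ beyond a threshold that depends only on $d$ and $\fmin\tau^d$.

\begin{theorem}[Guarantees for Boundary Detection]\label{thm:detection}
Under \eqref{eq:nlarge}, with probability at least $1-n^{-3}$,
\[
M\subset\hat A\subset M^{\eps_\partial}
\qquad\text{and}\qquad
\partial M\subset\hat R\subset(\partial M)^{17\eps_\partial}.
\]
In particular, $\hat R$ is then empty if and only if $\partial M$ is.
\end{theorem}

\subsection{Boundary estimation}

The set $\hat R$ already estimates $\partial M$ at the desired rate. To recover the topology as well, we replace it by a nearby submanifold. Consider the nonempty $(d-1)$-dimensional submanifolds of $\R^D$ without boundary and with reach at least $\tau$. The space of nonempty compact sets is separable for $\dH$, so this class contains a dense sequence $(S_j)_{j\ge1}$, which we fix.

\begin{definition}[Boundary Estimator]
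Let $\widehat{\partial M}$ be the first $S_j$ such that $\dH(S_j,\hat R)\le18\eps_\partial$. If $\hat R$ is empty or there is no such $j$, let $\widehat{\partial M}:=\{X_1\}$.
\end{definition}

Two sets $S,S'$ are \emph{ambient isotopic} if there are homeomorphisms $(\Phi_t)_{0\le t\le1}$ of $\R^D$, jointly continuous in $(t,z)$, with $\Phi_0=\mathrm{id}$ and $\Phi_1(S)=S'$.

\begin{theorem}[Boundary Estimation: Upper Bound]\label{thm:bd-upper}
Assume \eqref{eq:nlarge} and $\partial M\ne\emptyset$. With probability at least $1-n^{-3}$,
\begin{enumerate}[label=(\roman*)]
\item $\dH(\partial M,\widehat{\partial M})\le35\eps_\partial$;
\item $\partial M$ and $\widehat{\partial M}$ are ambient isotopic.
\end{enumerate}
Moreover, $\E\,\dH(\partial M,\widehat{\partial M})\le37\eps_\partial$. The explicit estimator $\hat R$, replaced by $\{X_1\}$ when empty, has expected error at most $19\eps_\partial$.
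\end{theorem}

The exponent cannot be improved, even for convex supports. In the lower bounds, $c_d,c_d',c_d''$ are suitable positive constants depending only on $d$, and infima range over all estimators based on $n$ observations.

\begin{theorem}[Boundary Estimation: Lower Bound]\label{thm:bd-lower}
If $\fmin\tbd^d\le c_d$ and $\fmax\tbd^d\ge c_d'$, then for all $n\ge1$,
\[
\inf_{\hat B}\ \sup_{P\in\cP^{d,D}_{\infty,\tbd}(\fmin,\fmax)}\E\,\dH(\partial M,\hat B)
\ge c_d''\,\tbd\Bigl\{1\wedge\Bigl(\frac1{\fmin\tbd^dn}\Bigr)^{\frac2{d+1}}\Bigr\}.
\]
\end{theorem}

\subsection{Boundary-adaptive manifold estimation}

As in \cite{AAL23}, we work at a finer scale when no boundary is detected.

\begin{definition}[Manifold Estimator]
If $\tmin<\infty$, let
\[
\eps_\circ:=\tmin\Bigl(\frac{C_d\log n}{\fmin\tmin^dn}\Bigr)^{\frac2d},
\qquad
\hat M:=\begin{cases}\hat A&\text{if }\hat R\ne\emptyset,\\ A_{\tmin,\eps_\circ}(\X_n)&\text{if }\hat R=\emptyset.\end{cases}
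\]
If $\tmin=\infty$, then $M$ is convex and has a boundary, and we let $\hat M:=\hat A$.
\end{definition}

\begin{theorem}[Estimation with Boundary: Upper Bound]\label{thm:mf-upper}
Assume \eqref{eq:nlarge}. Let $\eps=\eps_\partial$ if $\partial M\ne\emptyset$, and $\eps=\eps_\circ$ if $\partial M=\emptyset$. With probability at least $1-2n^{-3}$ we have $M\subset\hat M\subset M^\eps$, hence $\dH(M,\hat M)\le\eps$. Moreover, $\E\,\dH(M,\hat M)\le3\eps$.
\end{theorem}

\begin{theorem}[Manifold Estimation: Lower Bounds]\label{thm:mf-lower}
Let $n\ge1$.
\begin{description}
\item[\normalfont(Boundaryless)] If $d<D$, $\fmin\tmin^d\le c_d$ and $\fmax\tmin^d\ge c_d'$, then
\[
\inf_{\hat M}\ \sup_{P\in\cP^{d,D}_{\tmin,\infty}(\fmin,\fmax)}\E\,\dH(M,\hat M)
\ge c_d''\,\tmin\Bigl\{1\wedge\Bigl(\frac1{\fmin\tmin^dn}\Bigr)^{\frac2d}\Bigr\}.
\]
\item[\normalfont(Convex)] If $\fmin\tbd^d\le c_d$ and $\fmax\tbd^d\ge c_d'$, then
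\[
\inf_{\hat M}\ \sup_{P\in\cP^{d,D}_{\infty,\tbd}(\fmin,\fmax)}\E\,\dH(M,\hat M)
\ge c_d''\,\tbd\Bigl\{1\wedge\Bigl(\frac1{\fmin\tbd^dn}\Bigr)^{\frac2{d+1}}\Bigr\}.
\]
\end{description}
\end{theorem}

\begin{remark}[Measurability]
The double offsets and the rim are defined by first-order formulas over $\R$. By the Tarski--Seidenberg theorem, their distances to a fixed point are semi-algebraic, hence Borel, functions of the sample. So are the events that they are empty. Since $\dH(A,A')=\sup_{w\in\mathbb Q^D}|\dd(w,A)-\dd(w,A')|$, all the estimators and losses above are measurable.
\end{remark}

\section{Conclusion and further perspectives}\label{sec:conclusion}

The minimax rates for submanifolds with boundary follow from estimates on distance functions alone. The passage from $M$ to $\partial M$ is deterministic and applies to any support estimator: if $\dH(A',M)\le\eps/2$, then $A=(A')^{\eps/2}$ satisfies the assumption of Proposition~\ref{prop:rim} below.

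Our simplification concerns the theorem and its proof, not computation. The estimators of \cite{AAL23} come with algorithms, and their Voronoi procedure also returns normal vectors, which we do not need and do not estimate. The sets $\hat M$ and $\hat R$ are explicit, but we make no claim on the cost of computing them. The isotopic estimator $\widehat{\partial M}$ is a measurable selection rather than an algorithm. It would be interesting to find an efficient version whose analysis is as short.

\section{Proofs}\label{sec:proofs}

We use three lemmas, proved in Appendix~\ref{sec:geometry} from Section~\ref{sec:framework} alone. A short tangent step stays quadratically close to a submanifold (Lemma~\ref{lem:step}). Small balls of a submanifold have the expected size (Lemma~\ref{lem:size}). Close submanifolds without boundary are isotopic (Lemma~\ref{lem:isotopy}).

\subsection{Proof of Theorem~\ref{thm:detection}}

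In this subsection, $M$ is $\sigma$-regular and $0<\eps\le\sigma/700$, unless stated otherwise. We need one property of the sample, and it has the same form for $M$ and for $\partial M$.

\begin{definition}[$(\sigma,\eps)$-Sample]
A finite set $\cX\subset M$ is a \emph{$(\sigma,\eps)$-sample} if, for each $S\in\{M,\partial M\}$ and each $p\in S$, there is $y\in S$ such that
\[
\norm{y-p}\le\tfrac12\sqrt{\sigma\eps}\qquad\text{and}\qquad\dd(y,\cX)\le\eps/2.
\]
\end{definition}

\begin{proposition}[From the Sample to the Manifold]\label{prop:offset}
Let $\cX\subset M$ be finite and nonempty, and let $A=A_{\sigma,\eps}(\cX)$.
\begin{enumerate}[label=(\roman*)]
\item $A\subset M^\eps$. This part only requires $\tau_M\ge\sigma$.
\item If $\cX$ is a $(\sigma,\eps)$-sample, then $M\subset A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $z\in A\setminus M$ and $s=\dd(z,M)$, so that $s\le\sigma/2+\eps<\sigma$. Put $p=\pi_M(z)$, $\lambda=(s+\sigma/2)\wedge\sigma$ and $c=p+\lambda(z-p)/s$. Then $c\in\B(z,\sigma/2)$, and \eqref{eq:ray} gives
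\[
\lambda=\dd(c,M)\le\dd(c,\cX)\le\sigma/2+\eps<\sigma.
\]
Thus $\lambda=s+\sigma/2$ and $s\le\eps$.

(ii) We must show that $\dd(c,\cX)\le\sigma/2+\eps$ whenever $\dd(c,M)\le\sigma/2$. Let $p=\pi_M(c)$. Take $S=\partial M$ if $p\in\partial M$, and $S=M$ otherwise. In both cases $p-c\in\Nor(p,S)$, by \eqref{eq:strata}. For the point $y\in S$ given by the definition, \eqref{eq:normal} yields
\[
\norm{c-y}^2=\norm{c-p}^2+\norm{y-p}^2+2\inner{p-c}{y-p}
\le\frac{\sigma^2}4+\frac32\norm{y-p}^2\le\Bigl(\frac\sigma2+\frac\eps2\Bigr)^2.
\]
Since $\dd(y,\cX)\le\eps/2$, the claim follows.
\end{proof}

\begin{proposition}[From the Manifold to its Boundary]\label{prop:rim}
If $A$ is compact and $M\subset A\subset M^\eps$, then $\partial M\subset\partial_\eps A\subset(\partial M)^{17\eps}$.
\end{proposition}

\begin{proof}
Put $t=8\eps$. Note that $4t^2/\sigma<\eps$ and $\dd(\cdot,M)-\eps\le\dd(\cdot,A)\le\dd(\cdot,M)$.

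Let $x\in\partial M$ and $u=t\eta_x$. Then $\dd(x+u,M)=t$ by \eqref{eq:ray}, and $\dd(x-u,M)\le2t^2/\sigma$ by Lemma~\ref{lem:step}(ii). Hence $\dd(x+u,A)-\dd(x-u,A)\ge6\eps$, and $x\in\partial_\eps A$.

Now let $z\in A$ satisfy $\dd(z,\partial M)>17\eps$. Pick $x\in M\cap\B(z,\eps)$, so that $\dd(x,\partial M)>2t$. Let $\norm u\le t$, and let $w$ be the component of $u$ orthogonal to $T_xM$. Lemma~\ref{lem:step}(i), applied to $u-w$, gives
\[
\dd(x+u,M)\le\norm w+2t^2/\sigma.
\]
The point $y=\pi_M(x-u)$ lies in $\B(x,2t)$ by \eqref{eq:twice}. So the component of $y-x$ orthogonal to $T_xM$ has norm at most $2t^2/\sigma$, by Proposition~\ref{prop:federer}(i), and
\[
\dd(x-u,M)=\norm{(y-x)+u}\ge\norm w-2t^2/\sigma.
\]
Therefore
\[
\dd(z+u,A)-\dd(z-u,A)\le\dd(x+u,M)-\dd(x-u,M)+3\eps\le4t^2/\sigma+3\eps<4\eps,
\]
and $z\notin\partial_\eps A$.
\end{proof}

\begin{proposition}[Random Samples]\label{prop:random}
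Let $\kappa=d$ if $\partial M=\emptyset$, and $\kappa=d+1$ otherwise. If $n\ge3$ and $\fmin\sigma^d(\eps/\sigma)^{\kappa/2}\ge C_d\log n/n$, then $\X_n$ is a $(\sigma,\eps)$-sample with probability at least $1-n^{-3}$.
\end{proposition}

\begin{proof}
Put $h=\frac12\sqrt{\sigma\eps}$, so that $\eps\le h/4$. Let $S\in\{M,\partial M\}$ be nonempty, of dimension $k$. Take a maximal family $(p_j)$ of points of $S$ at mutual distances greater than $h/2$, and define the cells
\[
W_j:=M\cap\bigl(S\cap\B(p_j,h/8)\bigr)^{\eps/2}\subset\B(p_j,h/4).
\]
They are disjoint. Every $p\in S$ is within $h/2$ of some $p_j$, so the sampling condition holds for $S$ as soon as $\X_n$ meets every cell.

To bound $P(W_j)$ from below, take a maximal family $y_1,\dots,y_N$ in $S\cap\B(p_j,h/8)$ at mutual distances greater than $\eps$. The balls $\B(y_i,\eps)$ cover that set, so $N\ge(h/(240\eps))^k$ by Lemma~\ref{lem:size} applied to $S$. The sets $M\cap\B(y_i,\eps/2)$ are disjoint and contained in $W_j$. Each has volume at least $\omega_d(\eps/60)^d$, by Lemma~\ref{lem:size} applied to $M$. Since $d-k/2\le\kappa/2$,
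\[
P(W_j)\ge\fmin\,\omega_d\Bigl(\frac\eps{60}\Bigr)^d\Bigl(\frac{\sqrt{\sigma/\eps}}{480}\Bigr)^k
\ge\frac4{C_d}\fmin\sigma^d\Bigl(\frac\eps\sigma\Bigr)^{d-k/2}\ge\frac{4\log n}n.
\]
Consequently there are at most $n/2$ cells for each of the two choices of $S$, and each cell misses $\X_n$ with probability at most $n^{-4}$. A union bound ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detection}]
The pair $(\sigma,\eps)=(\tau,\eps_\partial)$ satisfies the assumption of Proposition~\ref{prop:random} for both values of $\kappa$. Apply Propositions~\ref{prop:offset} and~\ref{prop:rim} on the resulting event.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:bd-upper} and~\ref{thm:mf-upper}}

\paragraph{Bounds in probability.}
Suppose that $\partial M\ne\emptyset$, and work on the event of Theorem~\ref{thm:detection}. Then $\hat M=\hat A$, as required, and $\dH(\partial M,\hat R)\le17\eps_\partial$. Some $S_j$ is within $\eps_\partial$ of $\partial M$, hence within $18\eps_\partial$ of $\hat R$. So $\widehat{\partial M}$ is one of the $S_j$, and $\dH(\partial M,\widehat{\partial M})\le35\eps_\partial\le\tau/20$. Lemma~\ref{lem:isotopy} provides the isotopy.

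If $\tmin<\infty$, note that $\eps_\circ\le\eps_\partial\le\tmin/700$, because $\tau\le\tmin$ and $\eps_\partial\le\tau$. Suppose now that $\partial M=\emptyset$, so that $M$ is $\tmin$-regular. By Theorem~\ref{thm:detection} and Proposition~\ref{prop:random}, with probability at least $1-2n^{-3}$, the set $\hat R$ is empty and $\X_n$ is a $(\tmin,\eps_\circ)$-sample. Proposition~\ref{prop:offset} then gives $M\subset\hat M\subset M^{\eps_\circ}$.

\paragraph{Bounds in expectation.}
Let $(\sigma,\eps)=(\tau,\eps_\partial)$ if $\partial M\ne\emptyset$, and $(\sigma,\eps)=(\tmin,\eps_\circ)$ otherwise. Put $a=C_d/(\fmin\sigma^d)$. By Lemma~\ref{lem:size}, every ball of radius $\sigma/2$ centered on $M$ has mass at least $1/a$. Hence $a\ge1$, and $M$ is covered by at most $a$ balls of radius $\sigma$. As $M$ is connected, $\diam M\le2a\sigma$.

By Proposition~\ref{prop:offset}(i), each of our estimators is almost surely a nonempty subset of $M^{19\eps_\partial}$. Its loss is thus at most $\diam M+19\eps_\partial\le3a\sigma$. On the other hand, $\eps/\sigma=(a\log n/n)^{2/\kappa}\le1$ with $\kappa\ge1$, so $\eps\ge\sigma(a\log n/n)^2\ge a\sigma/n^2$. The exceptional event therefore contributes at most $2n^{-3}\cdot3a\sigma\le2\eps$ to each expectation. \qed

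\appendix

\section{Intermediate geometric results}\label{sec:geometry}

\subsection{Tangent steps}

Proposition~\ref{prop:federer} says that a submanifold is close to its tangent cones. We need a converse.

\begin{lemma}[Tangent Steps]\label{lem:step}
Let $S$ be $\sigma$-regular, $x\in S$ and $\norm v<\sigma$. Then $\dd(x+v,S)\le2\norm v^2/\sigma$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $v\in T_xS$ and $\dd(x,\partial S)>2\norm v$;
\item $x\in\partial S$ and $v=-\norm v\eta_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $v\ne0$, and put $p_t=\pi_S(x+tv)$ for $0<t\le1$. We claim that $p_t\notin\partial S$. In case (i), this follows from \eqref{eq:twice}. In case (ii), $x$ is the unique nearest point to $x+tv$ in $\partial S$, by \eqref{eq:ray} applied to $\partial S$. So $p_t\in\partial S$ would force $p_t=x$ and $v\in\Nor(x,S)$, which is impossible for a nonzero vector of $\Tan(x,S)$.

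The function $\phi(t)=\dd(x+tv,S)$ is Lipschitz, and $\phi(t)=o(t)$ at $0$ because $v\in\Tan(x,S)$. Where $\phi(t)>0$, we have $\phi'(t)=\inner{\nu_t}v$ with $\nu_t=(x+tv-p_t)/\phi(t)$. By the claim and \eqref{eq:strata}, $-\nu_t\in\Nor(p_t,S)$. So \eqref{eq:normal} and \eqref{eq:twice} give
\[
t\phi'(t)-\phi(t)=\inner{-\nu_t}{x-p_t}\le2t^2\norm v^2/\sigma.
\]
At almost every zero of $\phi$, the left-hand side vanishes. Thus $(\phi(t)/t)'\le2\norm v^2/\sigma$ almost everywhere, and it remains to integrate over $(0,1]$.
\end{proof}

\subsection{Covering and volume bounds}

Without boundary, bounds of the following kind go back to \cite[Lemma 5.3]{NSW08}. Near the boundary, we first move inwards along $-\eta$, as is done in \cite{AAL23}.

\begin{lemma}[Size of Balls]\label{lem:size}
Let $S$ be $\sigma$-regular of dimension $k$, let $x\in S$ and $0<r\le\sigma/2$. Then $\Haus^k(S\cap\B(x,r))\ge\omega_k(r/30)^k$, and any cover of $S\cap\B(x,r)$ by balls of radius $\eps$ has at least $(r/(30\eps))^k$ members.
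\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Otherwise it suffices to find an orthogonal projection onto a $k$-plane under which the image of $S\cap\B(x,r)$ contains a $k$-ball of radius $r/30$.

Put $s=r/3$. We first find $x'\in S\cap\B(x,2s)$ with $\dd(x',\partial S)\ge s/2$. If $x$ itself does not qualify, let $q=\pi_{\partial S}(x)$ and $z=q-s\eta_q$. Then $\dd(z,\partial S)=s$ by \eqref{eq:ray}, while $\dd(z,S)\le2s^2/\sigma\le s/2$ by Lemma~\ref{lem:step}(ii). So $x'=\pi_S(z)$ qualifies.

Let $T=T_{x'}S$, $\rho=s/5$ and $V=T\cap\B(0,\rho)$. For $v\in V$, the point $\pi_S(x'+v)$ lies in $\B(x',2\rho)\subset\B(x,r)$. By Lemma~\ref{lem:step}(i), the continuous map $g(v)=\pi_T(\pi_S(x'+v)-x')$ satisfies $\norm{g(v)-v}\le2\rho^2/\sigma\le\rho/2$. Hence, for any $w\in T$ with $\norm w\le\rho/2=r/30$, the map $v\mapsto w+v-g(v)$ sends $V$ into itself. By Brouwer's theorem it has a fixed point $v$, and then $g(v)=w$.
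\end{proof}

\subsection{Isotopy}

We move points along normal fibers, a classical device in reconstruction; see for instance \cite{APR03,AL18}.

\begin{lemma}[Close Submanifolds are Isotopic]\label{lem:isotopy}
Let $S,S'$ be $\sigma$-regular submanifolds without boundary, of the same dimension. If $\delta:=\dH(S,S')\le\sigma/20$, then they are ambient isotopic.
\end{lemma}

\begin{proof}
We first show that $\pi_S$ is injective on $S'$. Suppose that $x\ne y$ in $S'$ have the same projection $p$. Put $w=(y-x)/\norm{y-x}$ and $z=x+\sigma w/4$. The vector $z-p$ is orthogonal to $T_pS$, so \eqref{eq:ray} gives $\dd(z,S)=\norm{z-p}\ge\sigma/4-\delta\ge\sigma/5$. But $\norm{y-x}\le2\delta$, so $\dd(w,T_xS')\le\delta/\sigma$ by Proposition~\ref{prop:federer}(i). Lemma~\ref{lem:step}(i), applied to the projection of $\sigma w/4$ on $T_xS'$, gives $\dd(z,S')\le\delta/4+\sigma/8$. Hence $\dd(z,S)\le5\delta/4+\sigma/8<\sigma/5$, a contradiction.

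The set $\pi_S(S')$ is compact, and it is open in $S$ by invariance of domain. It meets every component of $S$: given $p\in S$, pick $x\in S'\cap\B(p,\delta)$ and project the segment $[p,x]$ on $S$. So $\pi_S:S'\to S$ is a homeomorphism. Write its inverse as $p\mapsto p+\xi(p)$, where $\xi$ is continuous, $\xi(p)\perp T_pS$ and $\norm{\xi(p)}\le\delta$.

By \eqref{eq:ray}, the set $\{\dd(\cdot,S)<\sigma/2\}$ is the disjoint union over $p\in S$ of the discs $\{p+\nu\mid\nu\perp T_pS,\ \norm\nu<\sigma/2\}$. Let $\Phi_t$ be the identity outside this set, and on each disc let
\[
\Phi_t(p+\nu)=p+\nu+t\,(1-2\norm\nu/\sigma)_+\,\xi(p).
\]
This is jointly continuous, by continuity of $\pi_S$. On the whole normal space at $p$, the same formula defines the identity plus a $\frac1{10}$-Lipschitz map, hence a bijection. This bijection fixes every point outside the disc, so it maps the disc onto itself. Thus $\Phi_t$ is a continuous bijection of $\R^D$ equal to the identity outside a compact set, and so a homeomorphism. Finally, $\Phi_0=\mathrm{id}$ and $\Phi_1(S)=S'$.
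\end{proof}

\section{Proofs of the minimax lower bounds}\label{sec:lower}

As in \cite{AAL23}, we apply Le Cam's two-point method \cite{Yu97} to a ball or a sphere and a local perturbation of it. Defining the perturbation as a sublevel set makes its convexity and reach easy to check, and one construction proves Theorems~\ref{thm:bd-lower} and~\ref{thm:mf-lower} together.

Let $(k,\kappa)=(d,d+1)$ in the convex case, and $(k,\kappa)=(d+1,d)$ in the boundaryless case. We work in $\R^k\subset\R^D$. The statements are invariant under dilations, so we may assume that the finite reach parameter, $\tbd$ or $\tmin$, equals $1/3$.

\paragraph{Supports.}
Fix a unit vector $e\in\R^k$ and $0<h\le1/2$. For $x\in\R^k$, let
\[
F(x)=\norm x^2+\frac{h^2}6\psi\Bigl(\frac{x-e}h\Bigr),\qquad\text{where }\psi(u)=(1-\norm u^2)_+^3.
\]
The function $\psi$ is $\mathcal C^2$. For $s=\norm u^2\le1$, the eigenvalues of its Hessian are among $-6(1-s)^2$ and $6(1-s)(5s-1)$, which lie in $[-6,6]$. Hence $I\preceq\nabla^2F\preceq3I$, and $F(x)=\norm x^2$ outside $\B(e,h)$.

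Let $K_0$ be the unit ball of $\R^k$, and let $K_1=\{F\le1\}\subset K_0$, a convex body. If $F(x)=1$, convexity gives $\inner{\nabla F(x)}x\ge F(x)-F(0)=1$, so $\norm{\nabla F(x)}\ge1$. Thus $\partial K_1=\{F=1\}$ is a $\mathcal C^2$ hypersurface. For $x,y\in\partial K_1$, Taylor's formula gives $|\inner{\nabla F(x)}{y-x}|\le\frac32\norm{y-x}^2$. By Proposition~\ref{prop:federer}(i), $\tau_{\partial K_1}\ge1/3$.

Take $M_i=K_i$ in the convex case, and $M_i=\partial K_i$ in the boundaryless case. These are connected submanifolds with the required reaches. Since $F(e)=1+h^2/6$ and $\norm{\nabla F}\le3$ on $K_0$, we have $\dd(e,K_1)\ge h^2/18$. As $e\in\partial K_0$,
\begin{equation}\label{eq:separation}
\dH(K_0,K_1)\wedge\dH(\partial K_0,\partial K_1)\ge h^2/18.
\end{equation}
In the boundaryless case, $M_0\setminus M_1$ lies in the spherical cap $\partial K_0\cap\B(e,h)$. In the convex case, it lies in $\{x\in\B(e,h)\mid1-h^2/6<\norm x\le1\}$. Using polar coordinates in the latter case, we get
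\[
\Haus^d(M_0\setminus M_1)\le b_dh^\kappa
\]
for some $b_d$ depending only on $d$. Also $\Haus^d(M_1)\le\Haus^d(M_0)=:v_d$. For the boundaries, this holds because the projection on $K_1$ is $1$-Lipschitz and maps $\partial K_0$ onto $\partial K_1$.

\paragraph{Distributions.}
Let $U$ be the uniform distribution on $M_0\cap\{\inner\cdot e\le0\}$, which is also a subset of $M_1$. Assume that $\fmin\le1/v_d$ and $\fmax\ge3/v_d$; this determines $c_d$ and $c_d'$. Set
\[
P_i=\fmin\,\Haus^d|_{M_i}+\bigl(1-\fmin\Haus^d(M_i)\bigr)U,\qquad i=0,1.
\]
Each $P_i$ has support $M_i$ and density in $[\fmin,3/v_d]$, so it belongs to the model. The weight of $U$ in $P_1$ is at least its weight in $P_0$. Hence $P_0-P_1\le\fmin\Haus^d|_{M_0\setminus M_1}$, and the total variation distance satisfies $\TV(P_0,P_1)\le b_d\fmin h^\kappa$.

\paragraph{Conclusion.}
Choose $h=\frac12\wedge(2b_d\fmin n)^{-1/\kappa}$, so that $\TV(P_0^n,P_1^n)\le n\TV(P_0,P_1)\le1/2$. Let $\theta_i$ be the target under $P_i$, which is $K_i$ or $\partial K_i$. For any estimator $\hat\theta$, the triangle inequality and \eqref{eq:separation} give
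\[
\E_{P_0^n}\dH(\theta_0,\hat\theta)+\E_{P_1^n}\dH(\theta_1,\hat\theta)
\ge\dH(\theta_0,\theta_1)\bigl(1-\TV(P_0^n,P_1^n)\bigr)\ge h^2/36.
\]
One of the two risks is therefore at least $h^2/72$, which is at least a constant depending on $d$ times $1\wedge(\fmin n)^{-2/\kappa}$. Undoing the dilation gives all three lower bounds. \qed

\end{document}
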